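\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Om}{\Omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\Hs}{\mathcal H}
\newcommand{\zz}{{\zeta\bar\zeta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Property $(P_q)$ is not a biholomorphic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
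Compactness of the $\dbar$-Neumann operator $N_q$ does not depend on the Hermitian metric, but the standard sufficient condition for it, Property $(P_q)$, is stated in terms of sums of eigenvalues. For $2\le q\le n-2$, we construct a smoothly bounded pseudoconvex domain in $\C^n$ whose boundary fails $(P_q)$, but acquires it when the first coordinate is multiplied by any positive number other than $1$. In higher dimensions, we construct a domain whose boundary satisfies $(P_q)$ with respect to a Hermitian metric, although it fails $(P_q)$ in every linear coordinate system.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Compactness and Property $(P_q)$}
In this paper, we show that Property $(P_q)$ for the boundary of a smoothly bounded pseudoconvex domain can be created or destroyed by a linear change of coordinates. Our starting point is the work of Chakrabarti, Harrington and Raich \cite{CHR}, which develops an idea of Andreotti and Vesentini \cite{AV}. They take a weight whose complex Hessian has enough positive eigenvalues, and stretch the metric until the sums of eigenvalues required by the $L^2$ theory become positive. We construct boundaries carrying an infinite sequence of indefinite weights, all of which are repaired by the same stretching, while no sequence of weights works in the original metric.

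Let $\Om\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary, and let $N_q$ be its $\dbar$-Neumann operator on $(0,q)$-forms. If $N_q$ is compact, then it preserves all the Sobolev spaces $W^s$ with $s\ge0$ (see \cite{St}). The basic way to prove compactness is to verify the following condition. It was introduced for $q=1$ by Catlin \cite{Ca} and studied by Sibony \cite{Si}; for general $q$ see \cite{FS98,FS01,St}.

\begin{defn}\label{def-Pq}
Let $g$ be a smooth Hermitian metric on $\C^n$. A compact set $E\subset\C^n$ satisfies \emph{Property $(P_q)$ with respect to $g$} if for every $M>0$ there is a $C^2$ function $\lambda$ on a neighborhood of $E$ such that $0\le\lambda\le1$, and the sum of the $q$ smallest eigenvalues of the complex Hessian of $\lambda$ with respect to $g$ is at least $M$. If no metric is mentioned, $g$ is Euclidean.
\end{defn}

Property $(P_q)$ for $\partial\Om$ is equivalent to compactness of $N_q$ on convex domains, by Fu and Straube \cite{FS98}, and on smooth complete Hartogs domains in $\C^2$, by Christ and Fu \cite{CF}. It is not necessary in general: Wang, Yuan and Zhang \cite{WYZ} recently found a domain in $\C^3$ with compact $N_1$ and an analytic disc in its boundary.

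\c{C}elik and Straube \cite{CS} proved that compactness of $N_q$ is independent of the metric. The same is clear for $(P_1)$, which is therefore preserved by maps that are biholomorphic near $\ol\Om$. For $q\ge2$, the weights in Definition~\ref{def-Pq} may have large negative eigenvalues, so an individual weight need not survive a change of coordinates. The question is whether Property $(P_q)$ itself survives, at least for pseudoconvex boundaries. A positive answer is a prerequisite for any description of $(P_q)$ by the complex geometry of the boundary, such as the one given for convex domains in \cite{FS98}. As far as we know, the question has not been decided before for any $q$ with $1<q<n$. Examples with analytic varieties in the boundary, such as that of \cite{WYZ}, do not bear on it, because a $q$-dimensional variety obstructs $(P_q)$ in every metric.

\subsection{Results}
For $a>0$, let $T_a(z_1,\dots,z_n)=(az_1,z_2,\dots,z_n)$, and let
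\[ g_a=a^2|dz_1|^2+|dz_2|^2+\dots+|dz_n|^2 .\]
Thus $T_a(E)$ satisfies $(P_q)$ if and only if $E$ satisfies $(P_q)$ with respect to $g_a$. We use this notation in every dimension.

\begin{thm}\label{thm-main}
Let $2\le q\le n-2$, and let $\mathcal A\subset(0,\infty)$ be at most countable. There is a smoothly bounded pseudoconvex domain $\Om\subset\C^n$ such that the boundary of $T_a(\Om)$ satisfies $(P_q)$ if and only if $a\notin\mathcal A$.
\end{thm}

The choice $\mathcal A=\{1\}$ answers the question in the negative. If $\mathcal A$ is the set of positive rationals, then $(P_q)$ holds for a dense set of parameters and fails for another. Our second result shows that trying all linear coordinate systems is no substitute for the variable metrics used in \cite{CHR}.

\begin{thm}\label{thm-variable}
Let $q\ge2$ and $n\ge4(q+1)^2$. There is a smoothly bounded pseudoconvex domain $\Om\subset\C^n$ such that
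\begin{enumerate}
\item $\partial\Om$ satisfies $(P_q)$ with respect to a real analytic Hermitian metric on $\C^n$, and
\item for every invertible complex linear map $T$, the boundary of $T(\Om)$ fails $(P_q)$.
\end{enumerate}
\end{thm}

In both theorems $N_q$ is compact, by Proposition~\ref{prop-compact} below. We do not settle the case $q=n-1$. Both theorems rest on the following proposition, in which $\B^k$ is the closed unit ball of $\C^k$, a point if $k=0$.

\begin{prop}\label{prop-main}
There is a polynomially convex compact set $K\subset\C^3$ such that
\begin{enumerate}
\item $K$ satisfies $(P_2)$ with respect to $g_a$ for every $a\ne1$, and
\item for every $q\ge2$, the set $K\times\B^{q-2}$ fails $(P_q)$ with respect to $g_1$.
\end{enumerate}
\end{prop}

We obtain $K$ as a limit of pieces of complex surfaces, each spread in many sheets over its predecessor, in the manner of Wermer \cite{We}. Each piece carries a very small function $t$ whose complex Hessian has one positive and one negative eigenvalue at a generic point. Their sum is zero for $g_1$ and has a fixed sign for $g_a$. A large multiple of $t$ is then a weight for $g_a$, while in the metric $g_1$ the restriction to small values of $t$ costs almost nothing. The difficulty is polynomial convexity, which we need in order to place $K$ in a pseudoconvex boundary. We achieve it by making $t$ uniformly close to a multiple of $\log(h_1/h_2)$, where $h_1$ and $h_2$ are positive and pluriharmonic. The phenomenon is akin to the instability of the Liouville property under quasi-isometries, discovered by Lyons \cite{Ly}.

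\section{Definitions and preliminaries}
\subsection{Sums of eigenvalues}
For a Hermitian form $H$ on an inner product space with metric $g$, let $\sigma_q^g(H)$ be the sum of the $q$ smallest eigenvalues of $H$. We use the classical formula (see \cite[Lemma 4.7]{St})
\begin{equation}\label{eq-kyfan}
\sigma^g_q(H)=\min\{\tr_g(H|_W):\dim_\C W=q\}.
\end{equation}
In particular, $\sigma_q^g$ is concave and monotone in $H$.

Write $\Hs_\lambda$ for the complex Hessian of a real function $\lambda$. A \emph{$q$-weight} on a compact set $E$ is a smooth function $\lambda$, defined near $E$, with $\sigma_q^g(\Hs_\lambda)>1$ on $E$. Set $\osc_E\lambda=\max_E\lambda-\min_E\lambda$ and
\[ c_q^g(E)=\inf\{\osc_E\lambda:\lambda\text{ is a $q$-weight on }E\},\qquad c_q^g(\emptyset)=0. \]
By scaling and mollifying, $E$ satisfies $(P_q)$ with respect to $g$ if and only if $c_q^g(E)=0$. We write $c_q^a$ when $g=g_a$. The following facts are immediate.
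\begin{enumerate}
\item[(C1)] $c_q^g$ is increasing in $E$, and its value on a union of two disjoint compact sets is the larger of the two values.
\item[(C2)] Let $I\subset(0,\infty)$ be compact. If $c_q^a(E)<\eta$ for all $a\in I$, then the same holds for every compact subset of some neighborhood of $E$. Indeed, the inequality defining a weight is open in $a$ and in the point.
\item[(C3)] By \eqref{eq-kyfan}, a $q$-weight restricts to a $q$-weight on any complex affine subspace of dimension at least $q$. For a constant metric, $(P_q)$ is unaffected by translating or dilating the set, or by multiplying the metric by a constant.
\end{enumerate}

\subsection{Extending and gluing weights}
The first lemma is the compactness argument used in \cite[Section 7]{CHR} to pass from tangential to ambient positivity.

\begin{lem}\label{lem-extend}
Let $\lambda$ and $\psi$ be smooth near a compact set $E$, with $\psi=0$ and $\Hs_\psi\ge0$ on $E$. Suppose that at each point of $E$ we have $\tr_g(\Hs_\lambda|_W)>1$ for every $q$-dimensional subspace $W$ on which $\Hs_\psi$ vanishes. Then $c_q^g(E)\le\osc_E\lambda$.
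\end{lem}

\begin{proof}
The pairs $(x,W)$ with $x\in E$, $\dim W=q$ and $\tr_g(\Hs_\lambda(x)|_W)\le1$ form a compact set. On it $\tr_g(\Hs_\psi(x)|_W)$ is positive, hence bounded away from zero. By \eqref{eq-kyfan}, $\lambda+R\psi$ is a $q$-weight for large $R$, and it equals $\lambda$ on $E$.
\end{proof}

The second is a quantitative variant of Sibony's theorem on countable unions \cite{Si}.

\begin{lem}\label{lem-glue}
Let $E$ be compact, let $\delta$ be a holomorphic polynomial, and let $Z=E\cap\{\delta=0\}$. If $c_q^g(Z)=0$, and $c_q^g(E')\le c$ for every compact $E'\subset E\setminus Z$, then $c_q^g(E)\le c$.
\end{lem}

\begin{proof}
We may assume that $Z\neq\emptyset$ and $|\delta|\le1$ on $E$. Fix $\ep>0$. For some $r\in(0,1)$ there is a $q$-weight $\mu$ on $E\cap\{|\delta|\le r\}$ with $-3\ep<\mu<-2\ep$. Put $\gamma=\ep/\log(1/r)$, and choose $r'\in(0,r)$ with $\gamma\log r'<-c-5\ep$. Let $\lambda$ be a $q$-weight on $E\cap\{|\delta|\ge r'\}$ with $0\le\lambda\le c+\ep$ there. The function $\lambda'=\lambda+\gamma\log|\delta|$ has the same complex Hessian as $\lambda$. On $E$, we have $\lambda'>\mu+\ep$ where $|\delta|=r$, and $\lambda'<\mu-\ep$ where $|\delta|=r'$.

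Let $\max_\ep$ be a regularized maximum \cite[Lemma I.5.18]{De} which lies between $\max$ and $\max+\ep$, and equals $\max$ when its arguments differ by at least $\ep$. Define a function near $E$ to be $\mu$ where $|\delta|\le r'$, $\max_\ep(\mu,\lambda')$ where $r'\le|\delta|\le r$, and $\lambda'$ where $|\delta|\ge r$. It is smooth. In the middle region its Hessian dominates a convex combination of $\Hs_\mu$ and $\Hs_\lambda$, so it is a $q$-weight on $E$. Its values on $E$ lie in $[-3\ep,c+2\ep]$, and $\ep$ was arbitrary.
\end{proof}

\begin{cor}\label{cor-curve}
If $E$ is a compact subset of a complex algebraic curve in $\C^3$, then $c_2^g(E)=0$.
\end{cor}

\begin{proof}
Choose a polynomial $\delta$ which vanishes at the singular points of the curve and has finitely many zeros on it. Lemma~\ref{lem-extend}, with $\lambda=0$ and $\psi$ a squared distance function, shows that $c_2^g$ vanishes on finite sets and on compact subsets of the regular part of the curve. Now apply Lemma~\ref{lem-glue}.
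\end{proof}

\subsection{Hartogs domains}
Let $\Delta$ be the open unit disc. We pass from compact sets to domains by the usual construction (compare \cite{Si}).

\begin{lem}\label{lem-hartogs}
Let $X\subset\C^m$ be a nonempty polynomially convex compact set, let $n>m$, and let $\Sigma=X\times\{0\}\times\partial\Delta\subset\C^m\times\C^{n-m-1}\times\C$. There is a smoothly bounded pseudoconvex domain $\Om\subset\C^n$ with $\Sigma\subset\partial\Om$ such that, for every $q$ and every metric $g$, $\partial\Om$ satisfies $(P_q)$ with respect to $g$ if and only if $\Sigma$ does.
\end{lem}

\begin{proof}
By \cite[Theorem 1.3.8]{Sto}, there is a smooth plurisubharmonic exhaustion function $\phi\ge0$ on $\C^{n-1}$ which vanishes exactly on $X\times\{0\}$ and is strictly plurisubharmonic elsewhere. After scaling $\phi$, we may assume that $1$ is a regular value and that $\phi<1$ on a ball containing $X\times\{0\}$. Let $\rho=\phi(z_1,\dots,z_{n-1})+|z_n|^2-1$, and let $\Om$ be the component of $\{\rho<0\}$ containing $X\times\{0\}\times\Delta$. It is smoothly bounded and pseudoconvex, and $\Sigma\subset\partial\Om$.

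If $c_q^g(\Sigma)=0$ and $\ep>0$, cutting off a weight gives a smooth function $\lambda$ on $\C^n$ with $|\lambda|<\ep$ which is a $q$-weight on $\Sigma$. Since $\Hs_\rho>0$ on $\partial\Om\setminus\Sigma$, Lemma~\ref{lem-extend} with $\psi=\rho$ gives $c^g_q(\partial\Om)\le2\ep$. The converse is (C1).
\end{proof}

\section{A result from \texorpdfstring{$L^2$}{L2}-theory}
The following is Catlin's theorem for a general metric. It is needed only for the assertion that $N_q$ is compact in our examples.

\begin{prop}\label{prop-compact}
Let $\Om\subset\C^n$ be a smoothly bounded pseudoconvex domain. If $\partial\Om$ satisfies $(P_q)$ with respect to some Hermitian metric $g$, then the Euclidean operator $N_q$ is compact.
\end{prop}

\begin{proof}
By \cite{CS}, we may take all norms and adjoints with respect to $g$. We use H\"ormander's identity for Hermitian metrics \cite[Section 3.1]{Ho}, recalled in \cite[Section 3]{CHR}. Together with pseudoconvexity, it gives a constant $C$, independent of $\vp\in C^2(\ol\Om)$, such that
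\[
\int_\Om\sideset{}{'}\sum_{|J|=q-1}\sum_{j,k}\vp_{jk}\,\omega_{jJ}\ol{\omega_{kJ}}\,e^{-\vp}\,dV
\le C\big(\|\dbar\omega\|_\vp^2+\|\dbar^*_\vp\omega\|_\vp^2+\|\omega\|_\vp^2\big)
\]
for all smooth $(0,q)$-forms $\omega$ in the domain of $\dbar^*$. The coefficients refer to orthonormal frames.

Choose $\lambda\in C^2(\ol\Om)$ with $0\le\lambda\le1$ and $\sigma^g_q(\Hs_\lambda)\ge M$ outside a compact set $Q\subset\Om$. Put $\vp=e^{\lambda-1}/(2C)$. The double sum is at least $\vp\,(\sigma^g_q(\Hs_\lambda)|\omega|^2+|\partial\lambda\lrcorner\,\omega|^2)$, while $|\dbar_\vp^*\omega|^2\le2|\dbar^*\omega|^2+2\vp^2|\partial\lambda\lrcorner\,\omega|^2$. Since $2C\vp\le1$, the gradient term is absorbed, and
\[ M\|\omega\|^2\le C'\big(\|\dbar\omega\|^2+\|\dbar^*\omega\|^2+\|\omega\|^2\big)+C_M\|\omega\|^2_{L^2(Q)} \]
with $C'$ independent of $M$. Compactness now follows from the density of smooth forms in the graph norm, interior ellipticity and Rellich's lemma.
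\end{proof}

\section{Constructing an analytic disc}
\subsection{A consequence of Poletsky's theorem}
We use the following theorem of Poletsky \cite{Po}; see also \cite{BS}. If $\phi$ is bounded and upper semicontinuous on a domain $\mathcal U\subset\C^m$, then
\[ \hat\phi(P)=\inf\Big\{\frac1{2\pi}\int_0^{2\pi}\phi(\Phi(e^{i\vartheta}))\,d\vartheta:\ \Phi\text{ is holomorphic near }\ol\Delta,\ \Phi(\ol\Delta)\subset\mathcal U,\ \Phi(0)=P\Big\} \]
is plurisubharmonic on $\mathcal U$.

\begin{lem}\label{lem-disc}
Let $u$ be a smooth subharmonic function on $\C$, and let $r,\ep\in(0,1)$. There exist a holomorphic function $b$ and real harmonic functions $h,k$, all defined near $\ol\Delta$, such that
\begin{enumerate}
\item $b(0)=0$, $b(\ol\Delta)\subset\Delta$, and $\partial\Delta\cap\{|b|\le r\}$ has length less than $2\pi\ep$;
\item $h>0$ and $|u\circ b+k+\ep\log h|<\ep$ on $\ol\Delta$.
\end{enumerate}
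\end{lem}

\begin{proof}
For $(x,y,w)\in\Delta\times\C\times\C$ with $\re y>0$, let $v=u(x)+\re w+\ep\log\re y$, and let $\mathcal U=\{|v|<\ep\}$. Let $\phi$ be the indicator function of $\mathcal U\cap\{|x|\le r\}$. It suffices to show that $\hat\phi(0,1,-u(0))=0$. We can then take a disc $\Phi$ centered at this point with average less than $\ep$, and set $b=\Phi_1$, $h=\re\Phi_2$ and $k=\re\Phi_3$.

We have $0\le\hat\phi\le\phi$. The automorphisms
\[ (x,y,w)\mapsto(x,\ e^{s_1}y+is_2,\ w-\ep s_1+is_3),\qquad s_1,s_2,s_3\in\R,\]
of $\mathcal U$ preserve $\phi$, and they act transitively on each common level set of $x$ and $v$. Hence $\hat\phi=\Psi(x,v)$ for an upper semicontinuous function $\Psi$ on $\Delta\times(-\ep,\ep)$. Since $\hat\phi$ is subharmonic in $w$, the function $\Psi$ is convex in $v$. As it is bounded,
\begin{equation}\label{eq-lip}
|\Psi(x,v)-\Psi(x,0)|\le C|v|\qquad\text{for }|v|\le\ep/2 .
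\end{equation}

Suppose that $\Psi(0,0)>\gamma>0$. The function $\Psi(x,0)+\gamma|x|^2$ is less than $\gamma$ for $|x|>r$, so it attains its maximum on $\Delta$ at some point $x_0$. Choose $c\ge0$ with $\ep c^2/4=u_{x\bar x}(x_0)$. The Laplacian of $u(x_0+\zeta)+\ep\log\re(1+c\zeta)$ vanishes at $\zeta=0$. Its second order Taylor polynomial is therefore $-\re w(\zeta)$ for a holomorphic polynomial $w$. Along the curve $\zeta\mapsto(x_0+\zeta,1+c\zeta,w(\zeta))$ we thus have $v=O(|\zeta|^3)$. The submean inequality on this curve, \eqref{eq-lip} and the choice of $x_0$ give, for small $R>0$,
\[ \Psi(x_0,0)\le\frac1{2\pi}\int_0^{2\pi}\Psi(x_0+Re^{i\vartheta},0)\,d\vartheta+O(R^3)\le\Psi(x_0,0)-\gamma R^2+O(R^3). \]
This is a contradiction, so $\Psi(0,0)=0$.
\end{proof}

\subsection{A gradient estimate}
\begin{lem}\label{lem-gradient}
In Lemma~\ref{lem-disc}, let $\tau=u\circ b+k$, and let $p\in C^\infty(\ol\Delta)$ solve $p_\zz=-|\tau_\zeta|^2$ with $p=0$ on $\partial\Delta$. Then $p\ge0$ and $p(0)\le C_u\ep$, where $C_u$ depends only on $u$.
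\end{lem}

\begin{proof}
The first assertion is the minimum principle. Let $\mathcal G(\phi)=\frac2\pi\int_\Delta\phi\,\log(1/|\zeta|)\,dA$. By Green's formula, $\mathcal G(\phi_\zz)$ is the mean of $\phi$ on $\partial\Delta$ minus $\phi(0)$. In particular $p(0)=\mathcal G(|\tau_\zeta|^2)$.

Write $\tau=\ell+v$, where $\ell=-\ep\log h$ and $|v|<\ep$, and let $C=\osc_{\ol\Delta}u$. Both $\tau$ and $\ell$ are subharmonic, and
\[ \mathcal G(\tau_\zz)=\mathcal G((u\circ b)_\zz)\le C,\qquad\mathcal G(\ell_\zz)\le C+2\ep .\]
Since $h$ is harmonic, $|\ell_\zeta|^2=\ep\,\ell_\zz$, and so $\mathcal G(|\ell_\zeta|^2)\le\ep(C+2\ep)$. Next,
\[ |v_\zeta|^2=\tfrac12(v^2)_\zz-v\,v_\zz\le\tfrac12(v^2)_\zz+\ep(\tau_\zz+\ell_\zz), \]
so $\mathcal G(|v_\zeta|^2)\le\ep^2/2+\ep(2C+2\ep)$. Finally, $|\tau_\zeta|^2\le2|\ell_\zeta|^2+2|v_\zeta|^2$.
\end{proof}

\section{Constructing weights on translation surfaces}
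\subsection{A result from linear algebra}
Call a polynomial map $f=(f_1,f_2):\C\to\C^2$ \emph{simple} if $f_1$ is nonconstant and $f_2$ is injective on some regular fiber of $f_1$. If $f_1$ is nonconstant, then $(f_1,f_2+c\zeta)$ is simple for all but finitely many $c\in\C$. Hence every map to $\C^2$ that is holomorphic near $\ol\Delta$ is a limit of simple maps in $C^1(\ol\Delta)$.

To $f$ we associate the map
\[ F:\C^2\to\C^3,\qquad F(\zeta_1,\zeta_2)=\big(f_1(\zeta_1),\ f_1(\zeta_2),\ f_2(\zeta_1)+f_2(\zeta_2)\big), \]
and the following Hermitian forms on $\C^2$:
\begin{gather*}
\alpha_a=\big(a^2|f_1'(\zeta_1)|^2+|f_2'(\zeta_1)|^2\big)|d\zeta_1|^2,\qquad
\beta=\big(|f_1'(\zeta_2)|^2+|f_2'(\zeta_2)|^2\big)|d\zeta_2|^2,\\
D_a=\alpha_a-\beta,\qquad G_a=F^*g_a .
\end{gather*}

\begin{lem}\label{lem-linear}
We have $G_a\le2\alpha_a+2\beta$. At points where $dF$ is injective, $\tr_{G_a}D_a=0$. If $dF(\xi)=0$, then $D_a(\xi,\xi)=0$.
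\end{lem}

\begin{proof}
Write $\xi=\xi'+\xi''$ along the two coordinate axes. Then $\alpha_a(\xi,\xi)$ and $\beta(\xi,\xi)$ are the squared $g_a$-lengths of $dF(\xi')$ and $dF(\xi'')$, which gives the first and third assertions. If $(G_{jk})$ is the matrix of $G_a$, then $D_a$ is diagonal with entries $G_{11}$ and $-G_{22}$. Its trace is $(G_{22}G_{11}-G_{11}G_{22})/\det(G_{jk})=0$.
\end{proof}

\subsection{Upper and lower bounds}
We write $\widehat E$ for the polynomial hull of $E$.

\begin{lem}\label{lem-upper}
Let $f$ be simple, let $L\subset\C^2$ be compact and polynomially convex, and let $\lambda$ be smooth near $L$. Suppose that $\Hs_\lambda\ge cD_a+G_a$ on $L$ for some $c\in\R$. Then $c_2^a\big(\widehat{F(L)}\big)\le\osc_L\lambda$.
\end{lem}

\begin{proof}
Let $d=\deg f_1$. For $x\in\C$, let $w_1(x),\dots,w_d(x)$ be the values of $f_2$ on $f_1^{-1}(x)$, counted with multiplicity. Then $V=F(\C^2)$ is the zero set of the polynomial
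\[ P(z)=\prod_{i,j=1}^d\big(z_3-w_i(z_1)-w_j(z_2)\big). \]
Let $\delta(z_1,z_2)$ be its discriminant with respect to $z_3$.

We first check that $\delta\not\equiv0$. As $f$ is simple, there is a disc on which the $w_i$ are distinct holomorphic functions. If $\delta\equiv0$, then on the square of this disc $w_i(z_1)-w_{i'}(z_1)\equiv w_{j'}(z_2)-w_j(z_2)$ for some $(i,j)\ne(i',j')$. Both sides must equal a constant $\gamma\ne0$. The irreducible curve $f(\C)$ then shares an open piece with its translate by $(0,\gamma)$, so the two coincide. This is impossible, because $f_1$ has finite fibers.

Where $\delta\ne0$, the $d^2$ roots of $P$ are distinct. Thus $\partial P/\partial z_3\ne0$ on $V\setminus\{\delta=0\}$, and $F$ maps $\{\delta\circ F\ne0\}$ biholomorphically onto this surface. Moreover, for every polynomial $\phi$ on $\C^2$, the product $(\delta\circ F)\phi$ has the form $Q\circ F$ with $Q$ a polynomial on $\C^3$. To see this, interpolate the values of $\phi$ at the $d^2$ roots by Lagrange's formula and multiply by $\delta$. The coefficients become symmetric polynomials in the points of $f_1^{-1}(z_1)$ and in those of $f_1^{-1}(z_2)$, and hence polynomials in $z_1,z_2$.

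Let $E=\widehat{F(L)}$, which is contained in $V$. If $F(\zeta)\in E$, the last paragraph gives
\[ |\delta(F(\zeta))|\,|\phi(\zeta)|^m\le\max_{F(L)}|\delta|\cdot\max_L|\phi|^m \]
for all polynomials $\phi$ and all $m\ge1$. If $\delta(F(\zeta))\neq0$, we take $m$-th roots and conclude that $\zeta\in\widehat L=L$. Therefore $E\setminus\{\delta=0\}\subset F(L)$.

Let $E'\subset E\setminus\{\delta=0\}$ be compact, and extend $\lambda\circ F^{-1}$ smoothly to a neighborhood of $E'$ in $\C^3$. By Lemma~\ref{lem-linear}, at points of $E'$ the $g_a$-trace of its Hessian on the tangent plane of $V$ is at least $2$. Lemma~\ref{lem-extend} with $\psi=|P|^2$ gives $c_2^a(E')\le\osc_L\lambda$. Since $V\cap\{\delta=0\}$ is an algebraic curve or is empty, Corollary~\ref{cor-curve} and Lemma~\ref{lem-glue} finish the proof.
\end{proof}

\begin{defn}\label{def-barrier}
A \emph{barrier} for a simple map $f$ is a smooth real function $s$ on $\ol\Delta^2$ such that
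\begin{enumerate}
\item $s\le1$, $s(0)>\frac12$, and $s<0$ on the topological boundary of $\Delta^2$;
\item $\Hs_s+\theta D_1+G_1>0$ on $\ol\Delta^2$ for some continuous real function $\theta$.
\end{enumerate}
We write $S=\{s\ge0\}$.
\end{defn}

\begin{lem}\label{lem-lower}
If $s$ is a barrier for $f$, then $c_q^1\big(F(S)\times\B^{q-2}\big)\ge1/(2q)$ for every $q\ge2$.
\end{lem}

\begin{proof}
Let $\lambda$ be a $q$-weight on $F(S)\times\B^{q-2}$ for $g_1$. On the compact set $\{(\zeta,y)\in\ol\Delta^2\times\C^{q-2}:s(\zeta)\ge|y|^2\}$, consider
\[ \phi(\zeta,y)=q\,\lambda(F(\zeta),y)+s(\zeta)-|y|^2 .\]
Suppose that $\phi$ attains its maximum at a point where $s(\zeta)>|y|^2$. This is an interior point, so $\Hs_\phi\le0$ there. If $dF$ is injective at $\zeta$, then $\tr_{G_1}\Hs_s>-2$ by Lemma~\ref{lem-linear}. By \eqref{eq-kyfan}, the trace of $\Hs_\phi$ with respect to $G_1+|dy|^2$ then exceeds $q-2-(q-2)=0$. If instead $dF(\xi)=0$ for some $\xi\ne0$, then Lemma~\ref{lem-linear} gives $\Hs_\phi(\xi,\xi)=\Hs_s(\xi,\xi)>0$. Both cases are impossible.

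Hence the maximum is attained where $s(\zeta)=|y|^2$. Comparing with the value at the origin gives $q\osc\lambda\ge s(0)>\frac12$.
\end{proof}

\subsection{The inductive step}
\begin{lem}\label{lem-step}
Let $f$ be a simple map with a barrier $s$, and let $\mathcal W$ be an open neighborhood of $F(S)$. Let $I\subset(0,\infty)\setminus\{1\}$ be compact, and let $\eta>0$. Then there is a simple map $\tilde f$ with a barrier $\tilde s$ such that $\tilde F(\tilde S)\subset\mathcal W$, and the polynomial hull $E$ of $\tilde F(\tilde S)$ satisfies $c_2^a(E)<\eta$ for all $a\in I$.
\end{lem}

\begin{proof}
We first fix some data depending only on $f,s,I,\eta$. Choose $r\in(0,1)$ such that $s<0$ wherever $\max(|\zeta_1|,|\zeta_2|)\ge r$. Choose a smooth function $\chi$ on $\C$ and a constant $C$ such that
\begin{equation}\label{eq-chi}
0\le\chi\le\eta/2,\qquad\chi_\zz+C|f_1'|^2\ge4|f_2'|^2\quad\text{on }\ol\Delta .
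\end{equation}
For this, near each of the finitely many zeros $\zeta_0$ of $f_1'$ let $\chi$ be a large multiple of $|\zeta-\zeta_0|^2$, cut it off in a very small disc, and then take $C$ large. Put
\[ \Lambda_a=\frac{C+4a^2}{1-a^2}, \]
which is bounded for $a\in I$.

Apply Lemmas~\ref{lem-disc} and~\ref{lem-gradient} to $u=|f_1|^2+|f_2|^2$, with this $r$ and a small $\ep$ to be chosen, to get $b,h,\tau,p$. By Lemma~\ref{lem-disc}(1), there is a harmonic function $m\ge0$, smooth on $\ol\Delta$, with $m(0)<\ep$ and $m\ge1$ on $\partial\Delta\cap\{|b|\le r\}$. For $i=1,2$, write $h_i,\tau_i,p_i,m_i$ for these functions evaluated at $\zeta_i$. Set
\[ B(\zeta)=(b(\zeta_1),b(\zeta_2)),\qquad t=\tau_1-\tau_2 .\]
Then $t(0)=0$ and $\Hs_t=B^*D_1$. The map and the forms associated with $f\circ b$ are $F\circ B$, $B^*D_a$ and $B^*G_a$.

\smallskip
\emph{The new barrier.} Define
\[ \tilde s=s\circ B-2(m_1+m_2)-\ep^{-1/2}\big(t^2+4p_1+4p_2\big)-\ep\big(2-|\zeta|^2\big). \]
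All the subtracted terms are nonnegative on $\ol\Delta^2$, so $\tilde s\le s\circ B\le1$. If $|\zeta_i|=1$, then either $|b(\zeta_i)|>r$ or $m_i\ge1$, and in both cases $\tilde s<0$. Also
\[ \tilde s(0)\ge s(0)-6\ep-8C_u\ep^{1/2}, \]
which exceeds $\frac12$ for small $\ep$.

We have $\Hs_{t^2}=2t\Hs_t+2|\partial t|^2$ and $|\partial t|^2\le2|\partial\tau_1|^2+2|\partial\tau_2|^2$. Since $\Hs_{p_i}=-|\partial\tau_i|^2$, the Hessian of $t^2+4p_1+4p_2$ is at most $2t\,B^*D_1$. With $\tilde\theta=\theta\circ B+2\ep^{-1/2}t$, Definition~\ref{def-barrier}(2) therefore gives
\begin{equation}\label{eq-newbarrier}
\Hs_{\tilde s}+\tilde\theta\,B^*D_1+B^*G_1\ge\ep|d\zeta|^2\quad\text{on }\ol\Delta^2 .
\end{equation}

\smallskip
\emph{A polynomially convex set containing $\tilde S$.} On $\tilde S=\{\tilde s\ge0\}$ we have $s\circ B\ge0$ and $|t|\le\ep^{1/4}$. By Lemma~\ref{lem-disc}(2),
\begin{equation}\label{eq-ratio}
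|t+\ep\log(h_1/h_2)|<2\ep\quad\text{on }\ol\Delta^2 .
\end{equation}
Define $R$ by $\ep\log R=\ep^{1/4}+2\ep$. Then $\tilde S$ is contained in
\[ L=\{\zeta\in\ol\Delta^2:\ h_1-Rh_2\le0,\ \ h_2-Rh_1\le0\}. \]
Both defining functions are real parts of functions holomorphic near $\ol\Delta^2$, whose exponentials are uniform limits of polynomials on $\ol\Delta^2$. Hence $L$ is polynomially convex. By \eqref{eq-ratio} again, $|t|\le\ep^{1/4}+4\ep$ on $L$.

\smallskip
\emph{The weights.} For $a\in I$, let
\[ \lambda_a=\Lambda_a\,t+\chi(b(\zeta_1))+\ep|\zeta|^2 .\]
Neither $\Lambda_a$ nor $\chi$ depends on $\ep$. We can thus fix $\ep$ so small that $\tilde s(0)>\frac12$ and $\osc_L\lambda_a<\eta$ for all $a\in I$. The change of metric enters through the identity
\[ D_1=D_a+(1-a^2)|f_1'(\zeta_1)|^2|d\zeta_1|^2 .\]
With \eqref{eq-chi} and Lemma~\ref{lem-linear}, it gives
\[ \Lambda_aD_1+\Hs_{\chi(\zeta_1)}\ge\Lambda_aD_a+4\alpha_a=(\Lambda_a+2)D_a+2\alpha_a+2\beta\ge(\Lambda_a+2)D_a+G_a \]
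on $\ol\Delta^2$. Pulling back by $B$, we obtain
\begin{equation}\label{eq-newweight}
\Hs_{\lambda_a}\ge(\Lambda_a+2)B^*D_a+B^*G_a+\ep|d\zeta|^2\quad\text{on }\ol\Delta^2 .
\end{equation}

\smallskip
\emph{The new map.} Let $\tilde f$ be a simple map close to $f\circ b$ in $C^1(\ol\Delta)$. Its forms $\tilde D_a$ and $\tilde G_a$ are close to $B^*D_a$ and $B^*G_a$, uniformly on $\ol\Delta^2$ and in $a\in I\cup\{1\}$. For a sufficiently good approximation, the terms $\ep|d\zeta|^2$ in \eqref{eq-newbarrier} and \eqref{eq-newweight} absorb the errors. Then $\tilde s$ is a barrier for $\tilde f$, and Lemma~\ref{lem-upper} applies to $\tilde f$, $L$ and $\lambda_a$. Since $\tilde S\subset L$, it gives $c_2^a(E)<\eta$ for all $a\in I$. Finally $F(B(\tilde S))\subset F(S)$, so $\tilde F(\tilde S)\subset\mathcal W$ for a sufficiently good approximation.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}
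Let $I_j=\{a:1/j\le|\log a|\le j\}$. We construct polynomially convex compact sets $K_0\supset K_1\supset\cdots$ and simple maps with barriers, with associated maps $F_j$ and sets $S_j$, such that
\[ F_j(S_j)\subset\operatorname{int}K_j\quad(j\ge0),\qquad c_2^a(K_j)<1/j\quad(j\ge1,\ a\in I_j). \]
To begin, take $f(\zeta)=(\zeta,0)$ and $s=\frac58-\frac34|\zeta|^2$, which is a barrier with $\theta=0$, and let $K_0$ be a large closed ball.

Given the data of index $j-1$, apply Lemma~\ref{lem-step} with $\mathcal W=\operatorname{int}K_{j-1}$, $I=I_j$ and $\eta=1/j$. This defines $F_j$ and $S_j$. The hull of $F_j(S_j)$ has arbitrarily small polynomially convex compact neighborhoods. By (C2), one of them satisfies $c_2^a<1/j$ for all $a\in I_j$. Let $K_j$ be its intersection with $K_{j-1}$.

The set $K=\bigcap_jK_j$ is nonempty, compact and polynomially convex. Every $a\ne1$ lies in $I_j$ for all large $j$, so $c_2^a(K)=0$. On the other hand, Lemma~\ref{lem-lower} gives $c_q^1(K_j\times\B^{q-2})\ge1/(2q)$ for every $j$. Every neighborhood of $K\times\B^{q-2}$ contains one of these sets, so $c_q^1(K\times\B^{q-2})\ge1/(2q)$ by (C2). \qed

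\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-variable}}
Let $K$ be the set of Proposition~\ref{prop-main}. Both proofs use the inequality
\begin{equation}\label{eq-product}
c_q^a(E\times\B^{q-2})\le c_2^a(E)\qquad\text{for compact }E\subset\C^3 .
\end{equation}
Indeed, let a $2$-weight on $E$ have Hessian eigenvalues $\mu_1\le\mu_2\le\mu_3$, so that $\mu_3>0$. As a function on $\C^{q+1}$ it acquires $q-2$ zero eigenvalues, and the sum of its $q$ smallest eigenvalues is $\mu_1+\mu_2$. In the notation of Lemma~\ref{lem-hartogs}, we also put
\[ \psi_0=|z_{m+1}|^2+\dots+|z_{n-1}|^2+(|z_n|^2-1)^2 .\]
This function vanishes on $\Sigma$, where its Hessian is nonnegative with null space $\C^m\times\{0\}$.

\subsection{Proof of Theorem~\ref{thm-main}}
If $\mathcal A$ is empty, take a ball. Otherwise list its elements as $a_1,a_2,\dots$, allowing repetitions. Let $P_i=(4^{-i},0,0)$, and choose $r_i\in(0,1]$ so small that
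\[ E_i=P_i+r_iT_{a_i}^{-1}(K) \]
lies in the closed ball of radius $4^{-i}/2$ about $P_i$. Let $E=\{0\}\cup\bigcup_iE_i$. Then $E$ is the intersection of the sets
\[ E^{(j)}=E_1\cup\dots\cup E_j\cup\tfrac38\,4^{-j}\,\B^3 ,\qquad j\ge1.\]
The $j+1$ pieces of $E^{(j)}$ are polynomially convex, and their projections to the $z_1$-axis lie in pairwise disjoint closed discs. By Runge's theorem $E^{(j)}$ is polynomially convex, and hence so is $E$. Let $\Om$ be the domain of Lemma~\ref{lem-hartogs} for $X=E\times\B^{q-2}$ and $m=q+1\le n-1$.

Suppose that $a\notin\mathcal A$. Each $T_a(E_i)$ is a translate of a dilate of $T_{a/a_i}(K)$, so $c_2^a(E_i)=0$. By (C1), $c_2^a(E)\le c_2^a(\frac38\,4^{-j}\,\B^3)$ for all $j$. The weight $|T_az|^2$ shows that the right side tends to $0$. Thus $c_q^a(X)=0$ by \eqref{eq-product}, and $c_q^a(\Sigma)=0$ by Lemma~\ref{lem-extend} with $\psi=\psi_0$. By Lemma~\ref{lem-hartogs}, $\partial\Om$ satisfies $(P_q)$ with respect to $g_a$.

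If $a=a_i$, then $T_a(\partial\Om)$ contains a translate of $r_i(K\times\B^{q-2})\times\{0\}$. By (C3) and Proposition~\ref{prop-main}(2), it fails $(P_q)$. \qed

\subsection{Proof of Theorem~\ref{thm-variable}}
Let $d=q+1$ and $Y=K\times\B^{q-2}\subset\C^d$. Identify the complex $(2d-1)\times d$ matrices with $\R^N$, where $N=2d(2d-1)$. For $y\in\C^N$, let $U_y$ be the matrix corresponding to $\re y$. Let $\mathcal V\subset\R^N$ be the compact set of those $y$ for which $U_y$ is an isometry, and put
\[ X=\{(x,y):y\in\mathcal V,\ x\in U_y(Y)\}\subset\C^{2d-1}\times\C^N=\C^m,\qquad m=4d^2-1. \]

The set $X$ is polynomially convex. Indeed, let $(x^0,y^0)\in\widehat X$. Compact subsets of $\R^N$ are polynomially convex, so $y^0\in\mathcal V$. For a polynomial $\phi(x)$, test with the entire functions $\phi(x)\exp\big(-j\sum_i(y_i-y_i^0)^2\big)$ and let $j\to\infty$. This shows that $x^0$ lies in the hull of $U_{y^0}(Y)$, which is $U_{y^0}(Y)$ itself. Let $\Om$ be the domain given by Lemma~\ref{lem-hartogs}.

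To prove (1), we stretch the Euclidean metric along a varying direction, as in \cite[Section 6]{CHR}. Let $e_1$ be the first basis vector of $\C^d$, and set
\[ g=g_1+3\,|\langle dx,U_ye_1\rangle|^2 .\]
This is a real analytic Hermitian metric on $\C^n$. For $y\in\mathcal V$, the map $U_y$ identifies the metric $g_2$ on $\C^d$ with the restriction of $g$ to the range of $U_y$. The function
\[ \psi=\psi_0+|\im y|^2+|x-U_yU_y^*x|^2 \]
is a sum of squares of real functions vanishing on $\Sigma$. At a point of $\Sigma$ its Hessian is therefore nonnegative, and its null space is the range of $U_y$ in the $x$-directions. If $\lambda$ is a $q$-weight on $Y$ for $g_2$, then Lemma~\ref{lem-extend} applies to $\lambda(U_y^*x)$ and $\psi$. Hence $c_q^g(\Sigma)\le c_q^2(Y)$, which is zero by \eqref{eq-product}. Lemma~\ref{lem-hartogs} now gives (1).

To prove (2), let $g'$ be any constant Hermitian metric on $\C^n$. Let $\mu_1\le\dots\le\mu_{2d-1}$ be the eigenvalues of its restriction to the $x$-space, with Euclidean orthonormal eigenvectors $v_1,\dots,v_{2d-1}$. For each $i<d$, the span of $v_i$ and $v_{2d-i}$ contains a unit vector whose squared $g'$-length is $\mu_d$. Together with $v_d$, these vectors span a $d$-dimensional subspace on which $g'=\mu_dg_1$. This subspace is the range of $U_y$ for some $y\in\mathcal V$, and $\partial\Om$ contains a translate of $U_y(Y)$. By (C3) and Proposition~\ref{prop-main}(2), $\partial\Om$ fails $(P_q)$ with respect to $g'$. Taking $g'=T^*g_1$ proves (2). \qed

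\section{Further properties of the examples}
\subsection{Plurisubharmonic weights}
Take $\mathcal A=\{2\}$ in Theorem~\ref{thm-main}. Then $\partial\Om$ satisfies $(P_q)$, but the functions in Definition~\ref{def-Pq} cannot all be chosen plurisubharmonic. Indeed, by the min-max principle, a nonnegative form $H$ satisfies $\sigma_q^{g_2}(H)\ge\frac14\sigma_q^{g_1}(H)$, so plurisubharmonic weights would also give $(P_q)$ with respect to $g_2$. Thus, for $2\le q\le n-2$, allowing indefinite weights strictly enlarges the class of smooth pseudoconvex domains covered by $(P_q)$.

\subsection{One-sided weights}
Property $(P_q)$ for $\partial\Om$ is sometimes stated with $\lambda$ defined only on the part of a neighborhood of $\partial\Om$ that lies in $\Om$. Both theorems hold for this formally weaker version as well. The domain of Lemma~\ref{lem-hartogs} contains the translates $X\times\{0\}\times\{r\}$, $0<r<1$, which approach the boundary as $r\to1$. For a constant metric, one-sided weights would therefore give $(P_q)$ for $X$. In each of the negative cases above, we showed that $X$ fails it.

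\end{document}
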